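# A short proof of the bicriteria approximation for the Traveling Thief Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eube, Luo, Röglin and Sturm showed that a $(9+\epsilon,9+\epsilon)$-approximate Pareto set for the Traveling Thief Problem can be computed in polynomial time. We give a short proof that also improves the guarantee to $(9+\epsilon,\,2e+\epsilon)$. The key fact is that a third of the profit of any tour can be collected in order of decreasing profit-to-weight ratio, without increasing the load at any collected item. A standard knapsack-style dynamic program along this order then suffices.

## 1. Problem and result

We are given a root $r$ and items $1,\dots,n$ in a metric space with distance $d$. Distinct points may be at distance zero. Item $v$ has an integer profit $p_v\ge 0$ and an integer weight $w_v\ge 0$. We are also given an integer capacity $w_{\max}$ and a nondecreasing inverse speed $f:\{0,\dots,w_{\max}\}\to\mathbb{Q}_{\ge0}$. Numbers are rational and encoded in binary, and $f$ can be evaluated in polynomial time.

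A *tour* starts at $r$, collects a possibly empty sequence of distinct items, and returns to $r$. Its *load* at any moment is the weight collected so far. Crossing an edge $uv$ with load $W$ takes time $d(u,v)f(W)$. We write $p(\pi)$, $w(\pi)$, $\operatorname{len}(\pi)$ and $\operatorname{time}(\pi)$ for the total profit, weight, length and travel time of a tour $\pi$. The tour is *feasible* if $w(\pi)\le w_{\max}$.

> **Theorem.** For every fixed $\epsilon>0$, one can compute in polynomial time a set $F$ of feasible tours such that, for every feasible tour $\pi$, some $\sigma\in F$ satisfies
> $$p(\sigma)\ge \frac{p(\pi)}{9+\epsilon}\qquad\text{and}\qquad \operatorname{time}(\sigma)\le (2e+\epsilon)\operatorname{time}(\pi).$$

The *Constrained Traveling Thief Problem* asks for a fastest feasible tour of profit at least a given $\mathcal P$. Returning the fastest tour in $F$ of profit at least $\mathcal P/(9+\epsilon)$ gives a bicriteria $(9+\epsilon,2e+\epsilon)$-approximation for it. Since $2e<5.44$, the theorem implies both forms of the main result of [4]: its Theorem 2 and its approximate Pareto set.

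### Previous work

The Traveling Thief Problem was introduced by Bonyadi, Michalewicz and Barone [2]. The $(9+\epsilon,9+\epsilon)$ guarantee of Eube, Luo, Röglin and Sturm [4] was the first for choosing both the items and the route. I know of no other proof or improvement of it. (Their separate result for a prescribed set of items is not treated here.)

Their proof guesses the optimal time and divides the loads into speed classes. One algorithm, built on capacitated orienteering, handles items collected inside a class. A second algorithm, built on an approximation scheme for multiperiod knapsack [6], handles items that cross a class boundary. Each algorithm has its own profit-per-time threshold, charging argument and truncation step. The analysis takes nine lemmas, a corollary and an observation.

### What is new

The main new ingredient is Lemma 1. It lets us restrict successive trips from the root to *disjoint intervals of one fixed ordering of the items*. Trips then never compete for an item, so they can be computed independently and combined by a single dynamic program. The speed classes, the guess, the thresholds, the truncation, the second algorithm and the multiperiod knapsack result all become unnecessary. The time factor drops from $9$ to $2e$.

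The proof uses no lemma of [4]. It imports one result, which [4] also uses and which does not involve speeds.

> **Capacitated orienteering** (Bock and Sanità [1]). For every fixed $\delta>0$ there is a polynomial-time algorithm that, given a set of items and bounds $L,C\ge0$, returns a tour on these items of length at most $L$ and weight at most $C$. Its profit is at least $1/(3+\delta)$ times that of any such tour.

In [1] this is stated for paths between two given nodes. We take these to be $r$ and a copy of $r$.

The other techniques are classical. Sorting by profit-to-weight ratio goes back to Dantzig [3]. Setting aside items that straddle a load value is familiar from knapsack and also occurs in [4]. The shifted geometric scale in Lemma 2 is the device of Goemans and Kleinberg [7] and Epstein et al. [5], which [4] uses for a prescribed set of items. Rounding the states of a dynamic program or a Pareto set follows [8, 9].

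## 2. Tours can be sorted

Number the items by nonincreasing *density* $p_v/w_v$, where items of weight zero have density $\infty$. For a set $X$ of items, write $X_{\le j}=X\cap\{1,\dots,j\}$.

**Lemma 1.** *Let $\pi$ be a tour, and let $b_v$ be its load just after it collects $v$. There is a set $X$ of items of $\pi$ with $p(X)\ge p(\pi)/3$ and*
$$w(X_{\le v})\le b_v\qquad\text{for all }v\in X. \tag{1}$$

*Proof.* Let $a_v=b_v-w_v$ be the load just before $\pi$ collects $v$. The intervals $[a_v,b_v)$ are pairwise disjoint.

Scan the items of $\pi$ by increasing index and distribute them among three initially empty sets $A,B,R$. Let $z_v$ be the weight of $A$ when the scan reaches $v$. Put $v$ into

- $A$ if $z_v\le a_v$,
- $B$ if $a_v<z_v<b_v$,
- $R$ otherwise, in which case $b_v\le z_v$.

*The set $A$ satisfies (1).* For $v\in A$ we have $w(A_{\le v})=z_v+w_v\le b_v$.

*The set $B$ satisfies (1).* If $u<v$ are both in $B$, then $a_u<z_u\le z_v<b_v$. So $\pi$ collects $u$ before $v$, since otherwise $a_u\ge b_v$. Hence $w(B_{\le v})\le b_v$.

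*We have $p(R)\le p(A)$.* Fix $j$. Every $v\in R_{\le j}$ has $b_v\le z_v\le w(A_{\le j})$. The disjoint intervals of these items therefore lie in $[0,w(A_{\le j}))$, so
$$w(R_{\le j})\le w(A_{\le j}).$$
Items of weight zero are scanned first and go to $A$, so $R$ contains none. For $t\ge0$, the items of density greater than $t$ form a prefix $\{1,\dots,j(t)\}$. Since the profit of an item of positive weight is its weight times its density,
$$p(R)=\int_0^\infty w(R_{\le j(t)})\,dt\le\int_0^\infty w(A_{\le j(t)})\,dt\le p(A).$$

Thus $p(\pi)\le 2p(A)+p(B)$. Take $X$ to be the more profitable of $A$ and $B$. ∎

Visiting $X$ in exact index order could make the route long, so we group consecutive items into trips. Write $(i,j]=\{i+1,\dots,j\}$.

A *plan* consists of cut points $0=j_0<j_1<\dots<j_m=n$ and tours $\tau_1,\dots,\tau_m$ of total weight at most $w_{\max}$, where $\tau_k$ uses only items of $(j_{k-1},j_k]$, in any order. The *profit* of the plan is $\sum_k p(\tau_k)$. Its *price* is
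$$\sum_{k=1}^m \operatorname{len}(\tau_k)\,f(W_k),\qquad\text{where } W_k=w(\tau_1)+\dots+w(\tau_k).$$

**Lemma 2.** *For every feasible tour $\pi$ there is a plan of profit at least $p(\pi)/3$ and price at most $2e\cdot\operatorname{time}(\pi)$.*

*Proof.* Take $X$ from Lemma 1. If $X$ is empty, a single empty tour is the required plan.

For $v\in X$, consider the final stretch of $\pi$ that begins when the load is first at least $w(X_{\le v})$. Let $D_v$ be its length. By (1), this stretch contains $v$. Also, $D_v$ is nonincreasing in $v$.

For $0<x<\operatorname{len}(\pi)$, let $g(x)$ be the inverse speed of $\pi$ at the last moment when distance $x$ remains. Put $g(x)=0$ for $x\ge\operatorname{len}(\pi)$. Substituting $x=e^{h+\theta}$ on each interval $[e^h,e^{h+1})$ gives
$$\operatorname{time}(\pi)=\int_0^\infty g(x)\,dx=\int_0^1\sum_{h\in\mathbb Z}e^{h+\theta}g(e^{h+\theta})\,d\theta .$$
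So we can fix $\theta$ such that the points $x_h=e^{h+\theta}$ satisfy $\sum_h x_h\,g(x_h)\le\operatorname{time}(\pi)$.

Split $X$ into the blocks $\{v\in X: x_h<D_v\le x_{h+1}\}$ for $h\in\mathbb Z$, and the block $\{v\in X:D_v=0\}$. Turn each nonempty block into a tour by visiting its items in the order of $\pi$. Since $D_v$ is monotone, the blocks are consecutive runs of $X$ in index order. Listed in that order, the tours form a plan of profit $p(X)$.

The block with $D_v=0$ has a tour of length zero. Consider a nonempty block $h$, and let $v$ be its largest index.

- The block lies on a final stretch of $\pi$ of length at most $x_{h+1}=e\,x_h$. By the triangle inequality, its tour has length at most $2e\,x_h$.
- The weight of the plan up to and including this block is $w(X_{\le v})$. Since $x_h<D_v$, we have $f(w(X_{\le v}))\le g(x_h)$.

The price is therefore at most $\sum_h 2e\,x_h\,g(x_h)\le 2e\cdot\operatorname{time}(\pi)$. ∎

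## 3. The algorithm

It remains to optimize approximately over plans. We may assume that $\epsilon\le1$ is rational. Put
$$\delta=\epsilon/25,\qquad \alpha=3+\delta,\qquad \gamma=1+\frac{\delta}{n+1}.$$
Choose $N$, with polynomially many bits, such that every nonzero profit, length or time of a feasible tour lies in $[1/N,N]$. Let the grid $G$ consist of $0$ and the integer powers of $\gamma$ in $[1/(\gamma N),\gamma N]$. It has polynomial size. Rounding a profit, length or time up or down to $G$ changes it by a factor of at most $\gamma$.

We first compute a menu of trips for each interval of items.

**Lemma 3.** *For all $0\le i<j\le n$, one can compute in polynomial time a set $M_{ij}$ of at most $|G|^2$ tours on the items $(i,j]$ with the following property. For every feasible tour $\tau$ on these items, some $\tau'\in M_{ij}$ has*
$$w(\tau')\le w(\tau),\qquad \operatorname{len}(\tau')\le\gamma\operatorname{len}(\tau),\qquad p(\tau')\ge \frac{p(\tau)}{\alpha\gamma}.$$

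*Proof.* Do the following for each pair $L,q\in G$. Call $C\in\{0,\dots,w_{\max}\}$ *good* if the capacitated orienteering algorithm, run on $(i,j]$ with bounds $L$ and $C$, returns profit at least $q/\alpha$. Call $C$ *bad* otherwise, and call $-1$ bad. If $w_{\max}$ is good, run a binary search that maintains a bad lower end and a good upper end. It finds a good $C$ such that $C-1$ is bad, whether or not goodness is monotone. Put the tour returned for this $C$ into $M_{ij}$.

Given $\tau$, let $L$ be $\operatorname{len}(\tau)$ rounded up to $G$, and let $q$ be $p(\tau)$ rounded down to $G$. Every capacity from $w(\tau)$ to $w_{\max}$ is good for this pair, because $\tau$ meets both bounds. So the search ends with $C\le w(\tau)$, and the stored tour is as required. ∎

For tours $\sigma$ and $\tau$ on disjoint sets of items, let $\sigma\tau$ be the tour that collects the sequence of $\sigma$ and then that of $\tau$. Skipping the intermediate visit to $r$ does not increase the time, by the triangle inequality. So if $\sigma\tau$ is feasible, monotonicity of $f$ gives
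$$\operatorname{time}(\sigma\tau)\le\operatorname{time}(\sigma)+\operatorname{len}(\tau)\,f\big(w(\sigma)+w(\tau)\big). \tag{2}$$
The *type* of a feasible tour is the pair consisting of its profit and its time, both rounded down to $G$.

> **Algorithm.**
> 1. Let $F_0$ contain only the empty tour.
> 2. For $j=1,\dots,n$: form all feasible tours $\sigma\tau$ with $0\le i<j$, $\sigma\in F_i$ and $\tau\in M_{ij}$. Let $F_j$ consist of one lightest such tour of each type that occurs.
> 3. Output $F=F_n$.

Tours in $F_i$ use only items $1,\dots,i$, so no item is collected twice. Each $F_j$ has at most $|G|^2$ members, so the running time is polynomial.

**Proof of the Theorem.** Given a feasible tour $\pi$, take the plan from Lemma 2. Let $W_k$, $P_k$ and $K_k$ be the weight, profit and price of its first $k$ tours. We show by induction on $k$ that $F_{j_k}$ contains a tour $\sigma_k$ with
$$w(\sigma_k)\le W_k,\qquad p(\sigma_k)\ge\frac{P_k}{\alpha\gamma^{k+1}},\qquad \operatorname{time}(\sigma_k)\le\gamma^{k+1}K_k. \tag{3}$$

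For $k=0$, take the empty tour. For $k\ge1$, let $\tau'\in M_{j_{k-1}j_k}$ be the tour that Lemma 3 provides for $\tau_k$. Then $\sigma_{k-1}\tau'$ has weight at most $W_k\le w_{\max}$, so it is formed in round $j_k$. Its profit is at least
$$\frac{P_{k-1}}{\alpha\gamma^{k}}+\frac{p(\tau_k)}{\alpha\gamma}\ge\frac{P_k}{\alpha\gamma^k}.$$
By (2), its time is at most
$$\gamma^kK_{k-1}+\gamma\operatorname{len}(\tau_k)f(W_k)\le\gamma^kK_k.$$
Let $\sigma_k$ be the tour of the same type that is kept in $F_{j_k}$. It is no heavier, and its profit and time are worse by a factor of at most $\gamma$. This proves (3).

Finally, $j_m=n$, so $\sigma_m\in F$. Since $m\le n$, we have $\gamma^{m+1}\le e^\delta\le1+2\delta$. By (3) and Lemma 2,
$$p(\sigma_m)\ge\frac{p(\pi)}{3(3+\delta)(1+2\delta)}\ge\frac{p(\pi)}{9+\epsilon}$$
and
$$\operatorname{time}(\sigma_m)\le 2e(1+2\delta)\operatorname{time}(\pi)\le(2e+\epsilon)\operatorname{time}(\pi).\qquad ∎$$

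## References

1. A. Bock and L. Sanità. The capacitated orienteering problem. *Discrete Applied Mathematics* 195:31–42, 2015.
2. M. R. Bonyadi, Z. Michalewicz and L. Barone. The travelling thief problem: The first step in the transition from theoretical problems to realistic problems. *IEEE Congress on Evolutionary Computation*, 1037–1044, 2013.
3. G. B. Dantzig. Discrete-variable extremum problems. *Operations Research* 5(2), 1957.
4. J. Eube, K. Luo, H. Röglin and S. Sturm. Approximation algorithms for the Traveling Thief Problem. arXiv:2607.05164, 2026.
5. L. Epstein, A. Levin, A. Marchetti-Spaccamela, N. Megow, J. Mestre, M. Skutella and L. Stougie. Universal sequencing on a single machine. *IPCO*, 230–243, 2010.
6. Z. Gao, J. R. Birge and V. Gupta. Approximation schemes for multiperiod binary knapsack problems. *CSR*, 2021.
7. M. Goemans and J. Kleinberg. An improved approximation ratio for the minimum latency problem. *Mathematical Programming* 82:111–124, 1998.
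8. O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM* 22(4):463–468, 1975.
9. C. H. Papadimitriou and M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. *FOCS*, 86–92, 2000.
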